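\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\XJ}{X_{J_0}}
\newcommand{\YJ}{Y_{J_0}}
\newcommand{\wh}{\widehat}

\title{Real Analytic Coordinates Adapted to Vector Fields:\\ A Linear Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

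\begin{document}
\maketitle

\begin{abstract}
Street characterized the finite families of $C^1$ vector fields that become real analytic in a suitable chart, and proved diffeomorphism invariant estimates for that chart. We give a short, self-contained proof of his theorem, with explicit constants. In exponential coordinates the vector fields are the rows of $FG^{-1}$, where $F$ solves a linear equation and $G$ is a radial average of a block of $F$. The formula holds whether or not the vector fields are linearly independent, and the estimates follow by summing geometric series.
\end{abstract}

\section{Introduction}

Consider $C^1$ vector fields $X_1,\dots,X_q$ spanning every tangent space of a $C^2$ manifold $M$. Street \cite{StIII} answered three questions about them.
\begin{enumerate}[(i)]
\item Can a change of coordinates near a given point make the $X_j$ real analytic?
\item Can one real analytic structure do this on all of $M$, and is that structure unique?
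\item Can the coordinates be chosen with estimates that involve only diffeomorphism invariant data?
\end{enumerate}
The answers are given in terms of the coefficients in $[X_j,X_k]=\sum_l c_{j,k}^lX_l$. The main theorem of \cite{StIII} settles (iii), and the other two answers follow from it. We give a new proof of all three results at full strength.

The charts in (iii) are the scaling maps of sub-Riemannian geometry. Their study goes back to Nagel, Stein, and Wainger \cite{NSW}, and was continued by Tao and Wright \cite{TW}, Street \cite{St11}, Montanari and Morbidelli \cite{MM}, and Stovall and Street \cite{SS}. Street and Yao \cite{SY} later simplified the qualitative theory for finite smoothness by PDE methods. For the quantitative real analytic theorem, the only earlier proof we know is the one in \cite{StIII}, which rests on \cite{SS}. We refer to \cite{StIII} for applications.

\subsection{The role of linearity}

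Suppose $X_1,\dots,X_n$ form a basis at $x_0$, and let $\Phi(t)=e^{t_1X_1+\dots+t_nX_n}x_0$. The proof in \cite{StIII} first treats $q=n$. From \cite{SS} it takes a singular matrix Riccati equation for $\Phi^*X$, a uniqueness theorem for that equation, and a quantitative inverse function theorem. It then solves the equation by a nonlinear fixed point argument. The case $q>n$ is reduced to $q=n$ through a second nonlinear system, satisfied by quotients of wedge products, and a second fixed point argument.

Both nonlinearities arise from dividing by $X_1,\dots,X_n$ at the start. We instead expand everything in a frame $E$ carried along each ray by the linearized flow. In this frame,
\[
X\circ\Phi=FE,\qquad \nabla\Phi=GE,\qquad\text{and so}\qquad \Phi^*X=FG^{-1}\nabla .
\]
The $q\times n$ matrix $F$ solves a regular linear ODE along rays, whose coefficients are the $c_{j,k}^l$. The matrix $G$ is the radial average of the first $n$ rows of $F$. Thus there is one linear equation to solve, and no separate dependent case. The same equation controls the wedge products and gives a closed formula for densities.

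The ingredients are classical. When the $c_{j,k}^l$ are constant and $q=n$, the formula is the familiar one for the differential of the exponential map of a Lie group. Integrating structure equations along rays is Cartan's method; see \cite{Ch}, and \cite{Yu} for Lie algebroids. Linear equations of this kind are also used for nonsmooth frames in \cite{KV}. Following an involutive family along a flow by a linear system is Hermann's idea \cite{He}. Reducing injectivity to the absence of short periodic orbits comes from \cite{TW,St11}. There, our use of Brouwer's theorem replaces the uniform inverse function theorem of \cite{St11,SS} and the Gr\"onwall argument of \cite{MM}. The inclusions between balls follow by the usual lifting of paths. Our contribution is the observation that the rectangular matrix $F$ yields the whole theorem directly.

No result of \cite{StIII} or \cite{SS} is assumed. We use the standard theorems on existence, uniqueness, and dependence on parameters for ODEs, the inverse function theorem, Brouwer's fixed point theorem, and Cauchy's estimates.

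\medskip
\noindent\textbf{Outline of the paper:} Section~\ref{S:spaces} fixes notation and Section~\ref{S:results} states the theorems. Section~\ref{S:revisited} collects elementary facts about the function spaces. The main theorem is proved in Sections~\ref{S:frame} and~\ref{S:quant}, and its consequences in Sections~\ref{S:dens} and~\ref{S:qual}. The appendix proves the form of the Frobenius theorem that enters the statement.

\section{Function Spaces}\label{S:spaces}

We use the spaces of \cite{StIII}. Functions are real valued, vectors carry the Euclidean norm, and the space $\Mat^{k\times l}$ of $k\times l$ matrices carries the operator norm.

\subsection{Function Spaces on Euclidean Space}

Let $B^n(r)=\{t\in\R^n:|t|<r\}$. The space $\sA^{n,r}$ consists of the functions $f(t)=\sum_{\alpha}f_\alpha t^\alpha$ on $B^n(r)$ for which
\[
\|f\|_r:=\sum_{\alpha\in\mathbb{N}^n}|f_\alpha|\,r^{|\alpha|}<\infty .
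\]
The same definition applies to vector and matrix valued functions. A vector field on $B^n(r)$ is identified with its vector of coefficients.

\subsection{Function Spaces on Manifolds}

Let $X=(X_1,\dots,X_q)$ be a list of $C^1$ vector fields on a $C^2$ manifold, and write $a\cdot X=\sum_j a_jX_j$. An \emph{$X$-path} with \emph{control} $a\in L^\infty([0,1];\R^q)$ is an absolutely continuous curve satisfying $\gamma'(s)=a(s)\cdot X(\gamma(s))$ almost everywhere. It is determined by $a$ and $\gamma(0)$.

The ball $B_X(x,\delta)$ is the set of endpoints of $X$-paths from $x$ with $\|a\|_\infty<\delta$, and $\rho(x,y)=\inf\{\delta:y\in B_X(x,\delta)\}$. Radii add when paths are concatenated. We say that $X$ satisfies $\cC(x,\delta,V)$ if, for each $a\in B^q(\delta)$, the curve $e^{s\,a\cdot X}x$ exists and lies in $V$ for $0\le s\le1$.

Let $X_jf$ denote the derivative of $f$ along the flow of $X_j$. For a word $\alpha=(\alpha_1,\dots,\alpha_m)$ in $\{1,\dots,q\}$, put $|\alpha|=m$ and $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_m}$. Following Nelson \cite{Ne}, we write $f\in C_X^\omega(V)$ if all the $X^\alpha f$ exist and are continuous on $V$, and for some $r>0$
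\begin{equation}\label{E:nelson}
\sum_{m\ge0}\frac{r^m}{m!}\sum_{|\alpha|=m}\sup_V|X^\alpha f|<\infty .
\end{equation}
All these notions are invariant under $C^2$ diffeomorphisms.

\section{Results}\label{S:results}

The theorems in this section are Street's \cite{StIII}. We have made the constants explicit.

\subsection{Qualitative Results}

Let $X_1,\dots,X_q$ be $C^1$ vector fields spanning every tangent space of an $n$-dimensional $C^2$ manifold $M$. For instance, $M$ may be a leaf of an involutive family on a larger manifold, as in \cite{StIII}. Fix $x_0\in M$, and order the fields so that $X_1(x_0),\dots,X_n(x_0)$ is a basis.

\begin{thm}[The Local Theorem]\label{T:local}
The following are equivalent.
\begin{enumerate}[(i)]
\item In some $C^2$ chart around $x_0$, all the $X_j$ are real analytic.\footnote{In \cite{StIII} the coefficients are required to satisfy \eqref{E:nelson} for the coordinate vector fields. By Lemma~\ref{L:compare} this is the same condition, after shrinking the chart.}
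\item On some neighborhood $V$ of $x_0$ we have $[X_i,X_j]=\sum_{k=1}^n\hat c_{i,j}^kX_k$ for $i,j\le n$, and $X_j=\sum_{k=1}^nb_j^kX_k$ for $j>n$, with $\hat c_{i,j}^k,b_j^k\in C_X^\omega(V)$.
\item On some neighborhood $V$ of $x_0$ we have $[X_i,X_j]=\sum_{k=1}^qc_{i,j}^kX_k$ for $i,j\le q$, with $c_{i,j}^k\in C_X^\omega(V)$.
\end{enumerate}
\end{thm}

\begin{thm}[The Global Theorem]\label{T:global}
The conditions of Theorem~\ref{T:local} hold at every point if and only if $M$ has a real analytic structure, compatible with its $C^2$ structure, in which the $X_j$ are real analytic. There is at most one such structure.
\end{thm}

\subsection{Quantitative Results}

Now let $X_1,\dots,X_q$ be $C^1$ vector fields on a $C^2$ manifold $\fM$, not necessarily spanning. Fix $x_0\in\fM$ and $\xi>0$. Let $n\ge1$ be the dimension of the span of the $X_j(x_0)$, and give $M:=B_X(x_0,\xi)$ the topology of $\rho$. The first hypothesis is:
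\begin{enumerate}[label=(H\arabic*),series=hyp]
\item\label{H:inv} $[X_j,X_k]=\sum_{l=1}^qc_{j,k}^lX_l$ on $M$, with $c_{j,k}^l$ bounded and continuous.
\end{enumerate}
The following version of the Frobenius theorem is classical \cite{He,MMF}; see the appendix for a proof.

\begin{prop}\label{P:leaf}
Under \ref{H:inv}, $M$ is an $n$-dimensional, injectively immersed $C^2$ submanifold of $\fM$. The $X_j$ restrict to $C^1$ vector fields spanning its tangent spaces.
\end{prop}

For $J\in\{1,\dots,q\}^n$, let $X_J=(X_{j_1},\dots,X_{j_n})$ and $\bigwedge X_J=X_{j_1}\wedge\dots\wedge X_{j_n}$. These wedge products lie in the line $\bigwedge^nT_yM$, so their quotients are numbers. Put $J_0=(1,\dots,n)$. The remaining hypotheses involve constants $\zeta\in(0,1]$ and $\eta,\delta_0>0$.
\begin{enumerate}[resume*=hyp]
\item\label{H:basis} After reordering the fields, $\bigwedge\XJ(x_0)\neq0$, and $\bigl|\bigwedge X_J(x_0)/\bigwedge\XJ(x_0)\bigr|\le\zeta^{-1}$ for all $J$.
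\item\label{H:exist} $\XJ$ satisfies $\cC(x_0,\eta,\fM)$. We set $\eta_0=\min\{\eta,\xi\}$ and
\[
\Phi(t)=e^{t\cdot\XJ}x_0,\qquad t\in B^n(\eta_0).
\]
\item\label{H:an} $c_{j,k}^l\circ\Phi\in\sA^{n,\eta_0}$ for all $j,k,l$.
\item\label{H:per} Suppose that $0<\delta\le\delta_0$, that $\bigwedge\XJ(z)\ne0$ at a point $z\in B_{\XJ}(x_0,\xi)$, and that $\XJ$ satisfies $\cC(z,\delta,B_{\XJ}(x_0,\xi))$. Then $t=0$ is the only solution of $e^{t\cdot\XJ}z=z$ in $B^n(\delta)$.
\end{enumerate}
In \cite{StIII}, \ref{H:an} is assumed with the radius $\eta\ge\eta_0$, which implies our version. Choose $K_0,K\ge1$ such that, for all $j,k,l$,
\[
\sup_{B_{\XJ}(x_0,\xi)}|c_{j,k}^l|\le K_0,\qquad \|c_{j,k}^l\circ\Phi\|_{\eta_0}\le K .
\]

\begin{defn}
A constant is \emph{$0$-admissible} if it can be chosen in terms of upper bounds for $q,\zeta^{-1},\xi^{-1},K_0$. It is \emph{admissible} if it may also depend on upper bounds for $\eta^{-1},\delta_0^{-1},K$.
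\end{defn}

We use the constants
\begin{equation}\label{E:const}
\begin{gathered}
\beta=\frac q\zeta,\qquad \chi=\min\Bigl\{\xi,\frac1{4\beta q^3K_0}\Bigr\},\qquad R=\min\Bigl\{\eta,\chi,\frac1{4\beta q^3K}\Bigr\},\\
\eta_1=\frac{\min\{R,\delta_0\}}9,\qquad \xi_1=\frac{\eta_1}{2\beta},\qquad \xi_2=\frac{\xi_1}{2\beta}.
\end{gathered}
\end{equation}
The proof is unchanged if $q,\zeta^{-1},\xi^{-1},\eta^{-1},\delta_0^{-1}$ are replaced in \eqref{E:const} by upper bounds. So $\beta$ and $\chi$ are $0$-admissible, and the other constants are admissible.

\begin{thm}[The Quantitative Theorem]\label{T:main}
Assume \ref{H:inv}--\ref{H:per}. Then:
\begin{enumerate}[(a)]
\item $\bigwedge\XJ$ does not vanish on $B_{\XJ}(x_0,\chi)$.
\item On that ball, $1\le\max_J\bigl|\bigwedge X_J/\bigwedge\XJ\bigr|\le(2\beta)^n$.
\item $B_{\XJ}(x_0,\chi')$ is open in $M$ for $0<\chi'\le\chi$.
\item $\Phi(B^n(\eta_1))$ is an open subset of $B_{\XJ}(x_0,\chi)$.
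\item $\Phi$ is a $C^2$ diffeomorphism of $B^n(\eta_1)$ onto its image.
\item $B_X(x_0,\xi_2)\subseteq B_{\XJ}(x_0,\xi_1)\subseteq\Phi(B^n(\eta_1))\subseteq B_{\XJ}(x_0,\chi)\subseteq B_X(x_0,\xi)$.
\end{enumerate}
Put $Y_j=\Phi^*X_j$. Regarding lists of vector fields as columns, define $A$ by $\YJ=(I+A)\nabla$. Then:
\begin{enumerate}[(a),start=7]
\item $A(0)=0$, $A\in\sA^{n,\eta_1}$, and $\|A\|_{\eta_1}\le\frac12$.
\item $Y_j\in\sA^{n,\eta_1}$ and $\|Y_j\|_{\eta_1}\le2\beta$ for $1\le j\le q$.
\end{enumerate}
\end{thm}

\subsubsection{Densities}

Keep the same hypotheses. Let $\nu$ be a $C^1$ density on $B_{\XJ}(x_0,\chi)$ whose Lie derivatives satisfy $\cL_{X_j}\nu=f_j\nu$ for $j\le n$, with $f_j$ bounded and continuous. Write $\nu_0=\nu(X_1,\dots,X_n)(x_0)$ and $\Phi^*\nu=h\,|dt|$ on $B^n(\eta_1)$.

\begin{thm}\label{T:dens}
\begin{enumerate}[(a)]
\item The function $h$ is $\nu_0$ times a positive function, which is bounded above and below in terms of $q$ and $\max_j\sup|f_j|$.
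\item If $0<r\le\eta_1$ and every $f_j\circ\Phi$ lies in $\sA^{n,r}$, then $h\in\sA^{n,r}$ and $\|h\|_r\le n!\,(4/3)^n\exp\bigl(\sum_j\|f_j\circ\Phi\|_r\bigr)|\nu_0|$.
\item Each of $\nu(B_{\XJ}(x_0,\xi_2))$ and $\nu(B_X(x_0,\xi_2))$ is $\nu_0$ times a positive number, which is bounded above and below in terms of admissible constants and $\max_j\sup|f_j|$.
\end{enumerate}
\end{thm}

\section{Function Spaces Revisited}\label{S:revisited}

The space $\sA^{n,r}$ is a weighted $\ell^1$ space, so it is complete. Its norm increases with $r$ and dominates the supremum norm on $B^n(r)$. Multiplying series shows that $\|fg\|_r\le\|f\|_r\|g\|_r$, also for products of matrices. The radial average
\[
\cH f(t)=\int_0^1f(st)\,ds
\]
multiplies the coefficient $f_\alpha$ by $1/(|\alpha|+1)$. Hence
\begin{equation}\label{E:avg}
\|\cH f\|_r\le\|f\|_r,\qquad \|f-\cH f\|_r\le\|f\|_r .
\end{equation}
These facts suffice for Theorem~\ref{T:main}. The next lemma, which is essentially in \cite{Ne}, is needed only for the qualitative results.

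\begin{lemma}\label{L:compare}
\begin{enumerate}[(i)]
\item Let $Z=(Z_1,\dots,Z_n)$ be a $C^1$ frame on an open set $V\ni x_0$, and let $f\in C_Z^\omega(V)$. Then $f(e^{t\cdot Z}x_0)$ belongs to $\sA^{n,r}$ for small $r$.
\item If a function $g$ and vector fields $Y_1,\dots,Y_q$ are real analytic near a point of $\R^n$, then $g\in C_Y^\omega(V)$ for some neighborhood $V$ of that point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in V$, the mean value theorem applied on $n$ consecutive arcs gives
\[
f(e^{t_1Z_1}\cdots e^{t_nZ_n}x)=f(x)+\sum_jt_jZ_jf(x)+o(|t|).
\]
The argument of $f$ on the left is a local $C^1$ diffeomorphism in $t$. So $f$ is differentiable with $df(Z_j)=Z_jf$, and is therefore $C^1$. The same holds for each $Z^\alpha f$. Hence the $m$th derivative of $s\mapsto f(e^{s\,t\cdot Z}x_0)$ is $((t\cdot Z)^mf)(e^{s\,t\cdot Z}x_0)$. For $r$ small and $|t|<r$, \eqref{E:nelson} shows that the Taylor remainder at $s=1$ tends to zero. Thus
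\[
f(e^{t\cdot Z}x_0)=\sum_m\frac{((t\cdot Z)^mf)(x_0)}{m!},
\]
and the sum in \eqref{E:nelson} bounds the $\sA^{n,r}$ norm of this series.

(ii) Extend $g$ and the coefficients of the $Y_j$ holomorphically to a polydisc of radius $2\epsilon$ on which they are bounded by some $L$. For $|\alpha|=m\ge1$, apply Cauchy's estimate $m$ times, reducing the radius by $\epsilon/m$ each time. On the polydisc of radius $\epsilon$ this gives
\[
|Y^\alpha g|\le L(nLm/\epsilon)^m\le L(enL/\epsilon)^m\,m!.
\]
There are $q^m$ words of length $m$, so \eqref{E:nelson} holds for $r<\epsilon/(enLq)$.
\end{proof}

\section{Proofs}

Lists of vectors are columns, and matrices act on them from the left. Thus $\nabla\Phi$ is the column of tangent vectors $\partial_1\Phi,\dots,\partial_n\Phi$. If a matrix $U$ has $q$ rows, $\wh U$ denotes its first $n$ rows.

\subsection{A Transported Frame}\label{S:frame}

In this subsection we use only \ref{H:inv} and the fact that $\XJ(x_0)$ is a basis for the span of $X(x_0)$. Define $P\in\Mat^{q\times n}$ and functions $C_j$ with values in $\Mat^{q\times q}$ by
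\[
X(x_0)=P\,\XJ(x_0),\qquad (C_j)_{kl}=c_{j,k}^l .
\]
Note that $\wh P=I$.

\begin{lemma}\label{L:frame}
Let $\gamma$ be an $X$-path from $x_0$ with control $a$, where $\|a\|_\infty<\xi$. Let $U:[0,1]\to\Mat^{q\times n}$ solve the linear equation
\begin{equation}\label{E:U}
U(s)=P+\int_0^s\sum_ja_j(\sigma)\,C_j(\gamma(\sigma))\,U(\sigma)\,d\sigma .
\end{equation}
There is a column $E(s)$ of $n$ linearly independent tangent vectors at $\gamma(s)$ such that
\begin{equation}\label{E:XE}
X(\gamma(s))=U(s)E(s).
\end{equation}
If $\gamma$ is a ray, $\gamma(s)=\Phi(st)$ with control $(t,0)$, then also
\begin{equation}\label{E:PhiE}
\nabla\Phi(t)=\Bigl(\int_0^1\wh U(s)\,ds\Bigr)E(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $T=a(s)\cdot X$. For an absolutely continuous vector field $v$ along $\gamma$, define in any chart
\[
\cD v=v'-DT(\gamma)\,v ,
\]
where $DT$ is the Jacobian matrix in the space variables. This does not depend on the chart. Indeed, under a $C^2$ change of coordinates $\psi$, the two terms acquire the extra summands $D^2\psi(T,v)$ and $D^2\psi(v,T)$, which cancel. Clearly $\cD(fv)=f'v+f\cD v$ for scalar $f$.

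Let $E$ solve $\cD E=0$ with $E(0)=\XJ(x_0)$. By uniqueness for linear ODEs, its entries remain linearly independent. The coordinate formula for the bracket gives
\[
\cD(X_k\circ\gamma)=(DX_k\,T-DT\,X_k)\circ\gamma=[T,X_k]\circ\gamma=\sum_{j,l}a_j\,(c_{j,k}^lX_l)\circ\gamma .
\]
So $X\circ\gamma$ solves the linear system $\cD V=\sum_ja_jC_j(\gamma)V$. The column $UE$ solves the same system, and both equal $X(x_0)$ at $s=0$. This proves \eqref{E:XE}.

For a ray, let $W_i(s)=\partial_{t_i}[\Phi(st)]$. Since the fields are $C^1$, we may differentiate the equation $\gamma'=t\cdot\XJ(\gamma)$ with respect to the parameter $t_i$. The result is
\[
\cD W=\XJ\circ\gamma=\wh UE,\qquad W(0)=0 .
\]
Hence $W(s)=\bigl(\int_0^s\wh U\bigr)E(s)$, and $s=1$ gives \eqref{E:PhiE}.
\end{proof}

\subsection{The Quantitative Theorem}\label{S:quant}

The paths in Lemma~\ref{L:frame} are continuous for $\rho$, so they are also paths in the manifold $M$. From now on we work in $M$. In particular, $\Phi$ is a $C^1$ map into $M$.

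By Cramer's rule and \ref{H:basis}, the entries of $P$ are at most $\zeta^{-1}$ in absolute value. So $\|P\|\le\beta$, and $\beta\ge1$. We will twice use the following estimate in a Banach space of matrix valued functions. If $\cT$ is a linear operator of norm at most $1/(4\beta)$, then $F=P+\cT F$ has the unique solution $F=\sum_{k\ge0}\cT^kP$, and
\begin{equation}\label{E:neumann}
\|F-P\|\le\frac{\beta}{4\beta-1}\le\frac13 .
\end{equation}
In the same norm it follows that
\begin{equation}\label{E:block}
\|F\|\le\tfrac43\beta,\qquad \|\wh F-I\|\le\tfrac13,\qquad \|\wh F^{-1}\|\le\tfrac32 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main} (a)--(c)]
Let $y$ be the endpoint of an $\XJ$-path from $x_0$ with $\|a\|_\infty<\chi$. This path stays in $B_{\XJ}(x_0,\xi)$. So the integral operator in \eqref{E:U} has norm at most $q^3K_0\chi\le1/(4\beta)$ on $C([0,1];\Mat^{q\times n})$, and \eqref{E:block} holds for $U$. By \eqref{E:XE}, $\XJ(y)=\wh U(1)E(1)$ is a basis, which is (a). Moreover,
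\[
X(y)=U(1)\wh U(1)^{-1}\XJ(y),\qquad \|U(1)\wh U(1)^{-1}\|\le2\beta .
\]
Each quotient in (b) is the determinant of $n$ rows of this matrix, so it is at most $(2\beta)^n$ in absolute value. The choice $J=J_0$ gives the lower bound.

If $y\in B_{\XJ}(x_0,\chi')$, then $y\in B_{\XJ}(x_0,\chi'-\epsilon)$ for some $\epsilon>0$. Hence $e^{t\cdot\XJ}y\in B_{\XJ}(x_0,\chi')$ for small $t$. By (a) and the inverse function theorem, these points fill a neighborhood of $y$ in $M$. This proves (c).
\end{proof}

The next proposition contains all of the analyticity. It does not use \ref{H:per}.

\begin{prop}\label{P:formula}
Assume \ref{H:inv}--\ref{H:an}. The equation
\begin{equation}\label{E:F}
F=P+\sum_{j=1}^nt_j\,\cH\bigl((C_j\circ\Phi)F\bigr)
\end{equation}
has a unique solution $F\in\sA^{n,R}$ with values in $\Mat^{q\times n}$. The matrix $G=\cH\wh F$ satisfies $\|G-I\|_R\le\frac13$. The map $\Phi:B^n(R)\to M$ is a local $C^2$ diffeomorphism, and $Y=\Phi^*X$ is given by
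\begin{equation}\label{E:Y}
Y=FG^{-1}\nabla .
\end{equation}
Finally, $\|FG^{-1}\|_R\le2\beta$, and $A=\wh FG^{-1}-I$ satisfies $A(0)=0$ and $\|A\|_R\le\frac12$.
\end{prop}

\begin{proof}
By \eqref{E:avg}, the linear operator in \eqref{E:F} has norm at most $q^3KR\le1/(4\beta)$ on $\sA^{n,R}$. So $F$ exists, is unique, and satisfies \eqref{E:block}. Applying \eqref{E:avg} to $\wh F-I$ gives
\[
\|G-I\|_R\le\tfrac13,\qquad \|\wh F-G\|_R\le\tfrac13 .
\]
Hence $G$ is invertible in $\sA^{n,R}$ with $\|G^{-1}\|_R\le\frac32$. Therefore $\|FG^{-1}\|_R\le2\beta$, and $A=(\wh F-G)G^{-1}$ has norm at most $\frac12$. Since $G(0)=\wh F(0)$, we have $A(0)=0$.

Fix $t\in B^n(R)$. Evaluating \eqref{E:F} at $st$ and changing variables in the integral, we see that $U(s)=F(st)$ solves \eqref{E:U} for the ray $\gamma(s)=\Phi(st)$. Lemma~\ref{L:frame} now gives
\begin{equation}\label{E:two}
X(\Phi(t))=F(t)E(1),\qquad \nabla\Phi(t)=G(t)E(1).
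\end{equation}
Thus $d\Phi(t)$ is invertible, and eliminating $E(1)$ yields \eqref{E:Y}. It also yields $\nabla\Phi=G\wh F^{-1}(\XJ\circ\Phi)$. The right side is $C^1$, so $\Phi$ is $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (d)--(h)]
We begin with the inclusions
\begin{equation}\label{E:balls}
B_X\bigl(x_0,\delta/(2\beta)\bigr)\subseteq\Phi(B^n(\delta))\subseteq B_{\XJ}(x_0,\delta),\qquad 0<\delta\le R .
\end{equation}
The second holds because rays are $\XJ$-paths. For the first, let $\gamma$ be an $X$-path from $x_0$ with $\|a\|_\infty<\delta/(2\beta)$. The solution of $u'=a\cdot Y(u)$, $u(0)=0$, has speed at most $2\beta\|a\|_\infty<\delta$. It therefore exists on $[0,1]$ and stays in $B^n(\delta)$. The $X$-paths $\Phi\circ u$ and $\gamma$ have the same control and starting point, so $\gamma(1)=\Phi(u(1))$.

Using \eqref{E:balls} with $\delta=\xi_1$ and with $\delta=\eta_1$, we obtain
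\[
B_X(x_0,\xi_2)\subseteq B_{\XJ}(x_0,\xi_1)\subseteq B_X(x_0,\xi_1)\subseteq\Phi(B^n(\eta_1))\subseteq B_{\XJ}(x_0,\eta_1).
\]
As $\eta_1\le\chi\le\xi$, this proves (f). It also proves (d), since a local diffeomorphism is an open map. Parts (g) and (h) are contained in Proposition~\ref{P:formula}.

For (e), it remains to prove injectivity. Suppose $u,v\in B^n(\eta_1)$ and $\Phi(u)=\Phi(v)=z$. On $B^n(R)$, the field $t\cdot\YJ$ differs from the constant field $t$ by at most $|t|/2$. For $|t|<5\eta_1$, its integral curve from $u$ therefore exists up to time $1$ and stays in $B^n(9\eta_1)\subseteq B^n(R)$. The endpoint $\Psi(t)=e^{t\cdot\YJ}u$ is continuous in $t$ and satisfies
\[
|\Psi(t)-u-t|\le|t|/2,\qquad \Phi(\Psi(t))=e^{t\cdot\XJ}z .
\]
By \eqref{E:balls}, the images of these curves under $\Phi$ show that $\XJ$ satisfies $\cC(z,5\eta_1,B_{\XJ}(x_0,\xi))$.

The map $t\mapsto t+v-\Psi(t)$ sends the closed ball of radius $4\eta_1$ into itself, because
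\[
|t+v-\Psi(t)|\le|v-u|+|t|/2\le4\eta_1 .
\]
By Brouwer's theorem it has a fixed point $t$. Then $\Psi(t)=v$, so $e^{t\cdot\XJ}z=z$. Since $|t|<5\eta_1\le\delta_0$, part (a) and \ref{H:per} force $t=0$. Hence $v=\Psi(0)=u$.
\end{proof}

\begin{rmk}
Suppose $q=n$, and put $C=\sum_jt_j\,C_j\circ\Phi$ and $\cE=\sum_jt_j\partial_j$. Then $\cE F=CF$ and $\cE G=F-G$, which gives $A+\cE A=-A^2+CA+C$. Up to the sign convention for $C$, this is the Riccati equation used in \cite{TW,SS,StIII}. So in this case \eqref{E:Y} is the standard linearization of that equation.
\end{rmk}

\subsection{Densities}\label{S:dens}

\begin{proof}[Proof of Theorem~\ref{T:dens}]
Fix $t\in B^n(\eta_1)$. Let $T=t\cdot\XJ$, and let $E$ be the frame along $\gamma(s)=\Phi(st)$ constructed in Lemma~\ref{L:frame}. In a chart of $M$, write $\nu=m\,|dx|$. Each entry of $E$ solves $v'=DT(\gamma)v$, so Liouville's formula gives
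\[
\frac d{ds}\nu(E)=(Tm+m\operatorname{div}T)(\gamma)\,|\det E|=(\cL_T\nu)(E)=\sum_jt_jf_j(\gamma)\,\nu(E).
\]
Since $\|G(t)-I\|\le\frac13$, we have $(2/3)^n\le\det G(t)\le(4/3)^n$. Integrating the last equation and using \eqref{E:two}, we find
\[
h=\nu_0\,\det G\;\exp\Bigl(\sum_{j=1}^nt_j\,\cH(f_j\circ\Phi)\Bigr).
\]
As $\eta_1\le1$, part (a) follows. Part (b) follows from \eqref{E:avg} and the product inequality, since each entry of $G$ has norm at most $4/3$. For (c), integrate $h$ and note that, by \eqref{E:balls} and Theorem~\ref{T:main} (f), both balls lie between $\Phi(B^n(\xi_2))$ and $\Phi(B^n(\eta_1))$.
\end{proof}

\subsection{Qualitative Results}\label{S:qual}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Assume (i). In the given chart, $X_1,\dots,X_n$ is a real analytic frame near $x_0$. So every $X_j$ and every $[X_i,X_j]$ has real analytic coefficients in this frame. Lemma~\ref{L:compare} (ii) then gives both (ii) and (iii).

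Assume (iii). Shrink $V$ so that $\XJ$ is a frame on it, and note that $C_X^\omega(V)\subseteq C_{\XJ}^\omega(V)$. By Lemma~\ref{L:compare} (i), the hypotheses \ref{H:inv}--\ref{H:an} hold when $\xi,\zeta,\eta$ are small. By Proposition~\ref{P:formula}, $\Phi$ restricts to a $C^2$ chart near $0$ in which the $X_j$ are real analytic. This is (i).

Assume (ii). The previous paragraph, applied to the list $\XJ$, shows that $Y_1,\dots,Y_n$ are real analytic near $0$ in the chart $\Phi$. For $j>n$ we have $Y_j=\sum_k(b_j^k\circ\Phi)Y_k$, which is real analytic near $0$ by Lemma~\ref{L:compare} (i). So (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
A real analytic structure as in the statement gives condition (i) of Theorem~\ref{T:local} at every point. For the converse and for uniqueness, it suffices to show that any two $C^2$ charts in which the $X_j$ are real analytic have a real analytic transition map $\Psi$.

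Let $Y$ and $Z$ represent $X$ in the two charts. Fix $u$ in the domain of $\Psi$, and choose $J$ so that $Y_J(u)$ is a basis. Since $\Psi_*Y_j=Z_j$, for small $t$ we have
\[
\Psi(e^{t\cdot Y_J}u)=e^{t\cdot Z_J}\Psi(u).
\]
Solutions of real analytic ODEs depend real analytically on parameters, so both exponential maps are real analytic in $t$. The first has invertible differential at $0$, and hence a real analytic local inverse. Thus $\Psi$ is real analytic near $u$.
\end{proof}

\appendix
\section{The Leaf}

\begin{proof}[Proof of Proposition~\ref{P:leaf}]
We use only Lemma~\ref{L:frame}, whose proof takes place in $\fM$. The matrix $U(s)$ has rank $n$, because $P$ does and \eqref{E:U} is linear. By \eqref{E:XE}, the columns $X(\gamma(s))$ and $E(s)$ have the same span. So the $X_j$ span an $n$-dimensional space at every point of $M$.

Fix $y\in M$. Short paths from $y$ stay in $M$, so after reordering the fields we may apply the lemma with base point $y$. For small $t$, the matrix in \eqref{E:PhiE} is close to $I$. Hence $t\mapsto e^{t\cdot\XJ}y$ embeds a small ball as a $C^1$ submanifold $S$ of $\fM$, contained in $M$, whose tangent spaces are spanned by the $X_j$. Locally, in a $C^2$ chart, $S$ is the graph of a $C^1$ map $g$. Then $Dg(u)$ is a rational function, with nonvanishing denominator, of the components of $X_1,\dots,X_n$ at $(u,g(u))$. So $Dg$ is $C^1$, the submanifold $S$ is $C^2$, and the $X_j$ restrict to $C^1$ fields on it.

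Let $z\in S$. By uniqueness for ODEs, all sufficiently short $X$-paths from $z$ stay in any prescribed neighborhood of $z$ in $S$. Conversely, by the inverse function theorem, each ball $B_X(z,\epsilon)$ contains a neighborhood of $z$ in $S$. So $S$ is open in $M$, and its topology is that of $\rho$. Any two such submanifolds therefore meet in a set that is open in both. As both are $C^2$ submanifolds of $\fM$, they induce the same $C^2$ structure on this set. Together they give the required atlas.
\end{proof}

\end{document}
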